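# Direct powers of quasisimple groups are Beauville groups: a proof of Jones's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a finite quasisimple group and $k\ge1$. We prove that $Q^k$ is a Beauville group if and only if it is 2-generated and is not $A_5$ or $SL_2(5)$. For simple $Q$ this proves G. A. Jones's conjecture on characteristically simple Beauville groups.

## 1. Introduction

All groups are finite. A *triple* of a group $G$ is an ordered triple $T=(x,y,z)$ with $xyz=1$ and $\langle x,y\rangle=G$. Its *type* is the list of orders $(|x|,|y|,|z|)$. Let $\Sigma(T)$ be the union of all conjugates of $\langle x\rangle$, $\langle y\rangle$ and $\langle z\rangle$.

A *Beauville structure* is a pair of triples $T,T'$, each satisfying $1/|x|+1/|y|+1/|z|<1$, such that
$$\Sigma(T)\cap\Sigma(T')=\{1\}.$$
A group with such a structure is a *Beauville group*. These are the groups that define unmixed Beauville surfaces $(\mathcal C_1\times\mathcal C_2)/G$. The inequality on the orders is automatic unless $G$ is solvable or $A_5$, so we never need to check it.

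For a non-abelian simple group $H$, let $d(H)$ be the number of $\operatorname{Aut}(H)$-orbits on triples of $H$.

### Previous results

Bauer, Catanese and Grunewald conjectured that every non-abelian simple group other than $A_5$ is a Beauville group. Garion, Larsen and Lubotzky [GLL] proved this with finitely many possible exceptions, and Guralnick and Malle [GM] proved it in full. Fairbairn, Magaard and Parker [FMP] proved it for all quasisimple groups other than $A_5$ and $SL_2(5)$.

Jones conjectured that, for $H$ non-abelian simple, $H^k$ is a Beauville group if and only if it is 2-generated and not $A_5$ ([J1, Conjecture 1.2]; see also [F, Conjecture 7.10]). He proved this for:

* the alternating groups, in [J1];
* $L_2(q)$, $L_3(q)$, $U_3(q)$, the Suzuki groups, the small Ree groups and the sporadic groups, in [J2].

To my knowledge, the conjecture has remained open for the other families of Lie type.

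### New results

We prove the conjecture for all simple groups, and extend it to all quasisimple groups.

**Theorem 1.** *Let $Q$ be quasisimple, $H=Q/Z(Q)$ and $k\ge1$. The following are equivalent.*

* *(a) $Q^k$ is a Beauville group.*
* *(b) $Q^k$ is 2-generated and is not isomorphic to $A_5$ or $SL_2(5)$.*
* *(c) $k\le d(H)$, and $k\ge2$ if $H\cong A_5$.*

*Moreover, if $4\le k\le d(H)$, there is a Beauville structure whose second triple is obtained from the first by permuting the $k$ direct factors.*

In the last situation the two curves are isomorphic. The surface then has the form $(\mathcal C\times\mathcal C)/Q^k$, as in Beauville's original example.

Section 7 adds three complements:

* for large $k$, every triple of $Q^k$ belongs to a Beauville structure;
* the theorem extends to many products of non-isomorphic factors;
* it fails for central products.

We use Jones's notion of a $p$-summit and his idea of placing the cyclic rotations of a triple in different coordinates. The main new ingredient is Proposition 5. It gives one permutation of the coordinates that separates the summits for all primes at once, and so removes the need to construct triples family by family.

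## 2. Results quoted

Let $H$ be a non-abelian simple group. We use four theorems, each depending on the classification of finite simple groups.

**(A)** (Chen–Lubotzky–Tiep [CLT, Theorem A].) There are generators $u,v$ of $H$ such that $|u|$, $|v|$ and $|uv|$ are pairwise coprime.

**(B)** (Guralnick–Kantor [GK].) There is a conjugacy class $C$ of $H$ such that for each $1\ne g\in H$ some $s\in C$ satisfies $\langle g,s\rangle=H$.

**(C)** (Lucchini–Spiga [LS], building on Leemans–Liebeck [LL].) If $H$ is not isomorphic to any $L_2(q)$, then $H$ has generators $u,v$ that are not both inverted by any one automorphism of $H$.

**(D)** (Fairbairn–Magaard–Parker [FMP].) Every quasisimple group other than $A_5$ and $SL_2(5)$ is a Beauville group.

Results (C) and (D) are needed only for $k\le3$. In §6.2 we also use standard facts about the subgroups, automorphisms and covers of $L_2(q)$ [Hu, At].

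## 3. Arrays and summits

From now on $Q$ is quasisimple, $Z=Z(Q)$, $H=Q/Z$ and $d=d(H)$. A bar denotes the image in $H$.

The *class* of a triple of $Q$ is the $\operatorname{Aut}(H)$-orbit of its image in $H$. A subgroup of a perfect group that supplements the centre is the whole group. Hence every triple of $H$ lifts to a triple of $Q$, and there are exactly $d$ classes.

An *array* is a list $M=(T_1,\dots,T_k)$ of triples of $Q$ with pairwise distinct classes. We view it as a $k\times3$ matrix with rows $T_j$. Its three columns are elements of $Q^k$ with product $1$.

**Lemma 2** (P. Hall). *The triples of $Q^k$ are exactly the triples of columns of arrays with $k$ rows. In particular, $Q^k$ is 2-generated if and only if $k\le d$.*

*Proof.* For $Q=H$ this is Hall's criterion ([Ha]; see [J1, Corollary 3.6]). In general, since $Q^k$ is perfect, a subset generates $Q^k$ if and only if its image generates $H^k$. ∎

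We identify an array with its triple of columns.

Let $g=(g_1,\dots,g_k)\in Q^k$, and let $p$ be a prime dividing $|g|$. Write $v_p$ for the $p$-adic valuation. The *$p$-summit* of $g$ is the non-empty set
$$\{\,j: v_p(|g_j|)=v_p(|g|)\,\}.$$
The *$p$-summits of an array* are the $p$-summits of those columns whose order is divisible by $p$.

**Lemma 3** ([J1, Lemma 5.1]). *Let $M,M'$ be arrays with $k\ge2$ rows. If, for every prime $p$, they have no $p$-summit in common, then they form a Beauville structure of $Q^k$.*

*Proof.* Otherwise $\Sigma(M)\cap\Sigma(M')$ contains an element $h$ of some prime order $p$. If $h$ is conjugate to a power of $g$, then $\{j:h_j\ne1\}$ is the $p$-summit of $g$. So this set is a $p$-summit of both arrays. ∎

**Lemma 4.** *$Q$ has a triple $U=(x,y,z)$ whose entries have pairwise coprime orders.*

*Proof.* By (A), $H$ has such a triple $(\bar x,\bar y,\bar z)$. Partition the set of all primes as $\pi_1\cup\pi_2\cup\pi_3$ so that the $i$-th entry is a $\pi_i$-element. Lift the $i$-th entry to a $\pi_i$-element of $Q$, and call the lifts $x_0,y_0,z_0$. Then $x_0y_0z_0=c_1c_2c_3$, where $c_i$ is a $\pi_i$-element of $Z$. Take $U=(x_0c_1^{-1},\,y_0c_2^{-1},\,z_0c_3^{-1})$. ∎

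Fix such a triple $U=(x,y,z)$ and put $U^*=(z^{-1},y^{-1},x^{-1})$.

Let $\rho$ denote rotation, $\rho(a,b,c)=(b,c,a)$. It acts on triples and on classes. Since $H$ is not cyclic, the orders $|\bar x|,|\bar y|,|\bar z|$ exceed $1$, and being pairwise coprime they are distinct. Thus **the six rotations of $U$ and $U^*$ have distinct classes**. In particular $d\ge6$.

## 4. The case $k\ge6$

**Proposition 5.** *Let $M$ be an array consisting of the $3t$ rotations of triples $T_1,\dots,T_t$, where $t\ge2$, together with any number of extra rows. Let $e$ be the least common multiple of the orders of the entries of $T_1,\dots,T_t$. Suppose that*

1. *no prime divides the orders of all the entries of $T_1,\dots,T_t$;*
2. *every entry of every extra row has order dividing $e$.*

*Then $M$ and a suitable row permutation of $M$ form a Beauville structure.*

*Proof.* Choose signs $\varepsilon_j=\pm1$, indexed by $j\in\mathbb Z/t$, whose sum is divisible by $3$. This is possible since $t\ge2$: we can make the sum $0$ if $t$ is even and $3$ if $t$ is odd.

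Put $\Omega=\mathbb Z/3t$ and define $r:\Omega\to\Omega$ by
$$r(j)=j+\varepsilon_jt,$$
reading subscripts modulo $t$. This permutation is a product of $t$ disjoint 3-cycles. We can therefore label the $3t$ rotations as $R_j$ $(j\in\Omega)$ so that $\rho R_j=R_{r(j)}$. Regard $R_j$ as row $j$ of $M$. Let $M'$ have $R_{j+1}$ as its row $j$ for each $j\in\Omega$, and the same extra rows as $M$.

Number the columns $0,1,2$. Each column of $M$ or $M'$ contains every entry of $T_1,\dots,T_t$. By (2), each column therefore has order $e$. Fix a prime $p\mid e$ and put
$$L=\{\,j\in\Omega:\ \text{the first entry of $R_j$ has order divisible by } p^{v_p(e)}\,\}.$$
This set is non-empty by the definition of $e$, and $L\neq\Omega$ by (1).

The entry of $R_j$ in column $u$ is the first entry of $R_{r^u(j)}$. Suppose that column $u$ of $M$ and column $w$ of $M'$ have the same $p$-summit, and let $S$ be its intersection with $\Omega$. Then
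$$S=\{j:r^u(j)\in L\}=\{j:r^w(j+1)\in L\}.$$
So $S$ is a non-empty proper subset of $\Omega$, and it is mapped into itself by
$$\psi(j)=r^{\,w-u}(j+1)=j+1+(w-u)\,\varepsilon_{j+1}\,t .$$
Since $\psi(j)\equiv j+1\pmod t$, we have in $\Omega$
$$\psi^t(j)=j+t+(w-u)\,t\sum_{i\in\mathbb Z/t}\varepsilon_i=j+t .$$
Thus $S$ meets every residue class modulo $t$ and is closed under adding $t$. This forces $S=\Omega$, a contradiction. Lemma 3 completes the proof. ∎

The next lemma will make hypothesis (2) automatic for the largest values of $k$.

**Lemma 6.** *There is a set of triples of $Q$ such that:*

* *all their rotations have distinct classes;*
* *the orders of their entries have least common multiple $\exp(Q)$;*
* *no prime divides all of these orders.*

*Proof.* Let $p$ divide $|Q|$. A central Sylow $p$-subgroup would be a direct factor of the perfect group $Q$. Hence $Q$ has a non-central $p$-element $h$. If a $p$-element $c$ of maximal order is central, then $h$ or $hc$ is a non-central element of order $|c|$. So we can choose a **non-central** $p$-element $g_p$ whose order is the $p$-part of $\exp(Q)$.

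Let $C$ be as in (B). Every image of $C$ under $\operatorname{Aut}(H)$ also satisfies (B). Call $g\in Q$ *special* if $\bar g$ lies in one of these images.

The images in $H$ of special elements all have the same order, so at most one $g_p$ is special. If there is one, call it $s$. Otherwise let $s$ be any special element. For each $p$ with $g_p$ not special, (B) gives a $Q$-conjugate $s_p$ of $s$ such that
$$T_p=\bigl(g_p,\ s_p,\ (g_ps_p)^{-1}\bigr)$$
is a triple of $Q$.

In the cyclic order of $T_p$, the element $g_p$ is the only non-special entry that is followed by a special one. So the class of $\rho^iT_p$ determines the position of $g_p$ and the order of $\bar g_p$. It therefore determines $i \bmod 3$ and $p$, which proves the first property.

Every $g_p$, special or not, is conjugate to an entry of one of these triples. This gives the second property.

By Burnside's theorem $|H|$ has at least three prime divisors. So $T_p$ is defined for at least two primes, which gives the third property. ∎

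**Proposition 7.** *If $6\le k\le d$, then $Q^k$ has a Beauville structure consisting of an array and a row permutation of it.*

*Proof.* The orbits of $\rho$ on classes have length $1$ or $3$. Let $N$ be the number of orbits of length $3$. The triples $U$ and $U^*$ represent two of them, so $N\ge2$.

Suppose first that $k<3N$. Put $t=\lfloor k/3\rfloor$, so that $2\le t\le N-1$. Choose triples $T_1=U,T_2,\dots,T_t$ representing distinct orbits of length $3$, none of them the orbit of $U^*$. As extra rows take $k-3t\le2$ rotations of $U^*$. Hypothesis (1) of Proposition 5 holds because $T_1=U$. Hypothesis (2) holds because the entries of $U^*$ are the inverses of those of $U$.

Suppose now that $k\ge3N$. Extend the triples of Lemma 6 to representatives $T_1,\dots,T_N$ of all the orbits of length $3$. As extra rows take representatives of $k-3N$ of the $d-3N$ remaining classes. Hypothesis (1) holds by Lemma 6, and (2) holds because $e=\exp(Q)$. ∎

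## 5. The cases $k=4$ and $k=5$

Denote the six rotations of $U$ and $U^*$ by the six words in $x,y,z$, suppressing inverses. For example, $xzy$ stands for $(x^{-1},z^{-1},y^{-1})$.

Each prime $p$ divides at most one of $|x|,|y|,|z|$. Suppose, say, that it divides $|x|$. In an array made from these six triples, the $p$-summit of a column containing the letter $x$ is the set of rows in which $x$ occurs.

The table lists four arrays and their summits. In it, $23$ means $\{2,3\}$, and so on.

| Array | Rows, in order | Primes of $x$ | Primes of $y$ | Primes of $z$ |
|---|---|---|---|---|
| $M_4$ | $yzx,\ xzy,\ xyz,\ yxz$ | 23, 4, 1 | 14, 3, 2 | 12, 34 |
| $M_4'$ | $xzy,\ yxz,\ yzx,\ xyz$ | 14, 2, 3 | 23, 4, 1 | 13, 24 |
| $M_5$ | $xzy,\ zyx,\ yxz,\ yzx,\ zxy$ | 1, 35, 24 | 34, 2, 15 | 25, 14, 3 |
| $M_5'$ | $zyx,\ yxz,\ xzy,\ yzx,\ zxy$ | 3, 25, 14 | 24, 1, 35 | 15, 34, 2 |

By Lemma 3, $(M_4,M_4')$ is a Beauville structure of $Q^4$ and $(M_5,M_5')$ is one of $Q^5$. In each case the second array is a row permutation of the first.

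## 6. The cases $k=2$ and $k=3$

Call two triples of $Q$ *twins* if they have the same type and different classes. The next lemma is a variant of [J1, Lemma 5.4].

**Lemma 8.** *If $Q$ has twins $V,V'$, then $Q^2$ is a Beauville group. If in addition the entries of $V$ have pairwise coprime orders, then $Q^3$ is a Beauville group.*

*Proof.* Every summit of the array $(V,V')$ is $\{1,2\}$. Every summit of the array $(U,\rho U)$ is a singleton. Lemma 3 gives the first claim.

In the coprime case, the class of $\rho V$ differs from those of $V$ and $V'$, as one sees from the orders of the first entries in $H$. The summits of $(V,V',\rho V)$ are $\{1,2\}$ and $\{3\}$. Those of $(\rho V,V,V')$ are $\{1\}$ and $\{2,3\}$. Lemma 3 applies again. ∎

### 6.1. $H$ is not isomorphic to any $L_2(q)$

For a triple $V=(a,b,c)$, define the triple
$$\iota V=(a^{-1},b^{-1},ba).$$
Each entry of $\iota V$ is conjugate to the inverse of the corresponding entry of $V$. Hence $\iota V$ has the same type as $V$, and $\Sigma(\iota V)=\Sigma(V)$.

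The map $\iota$ acts on classes, and $\iota^2$ is the identity. Call $V$ *chiral* if $\iota$ moves its class. By (C), $Q$ has a chiral triple $V$. Then $V$ and $\iota V$ are twins, so $Q^2$ is a Beauville group by Lemma 8.

For $k=3$, let $(T,T')$ be a Beauville structure of $Q$, which exists by (D). After interchanging $T$ and $T'$ if necessary, one of the following cases holds.

| Case | $M$ | $M'$ |
|---|---|---|
| Neither $T$ nor $T'$ is chiral | $(V,\iota V,T)$ | $(T',V,\iota V)$ |
| $T$ is chiral and $T'$ is not | $(T,\iota T,T')$ | $(T',T,\iota T)$ |
| Both are chiral | $(T,\iota T,W)$ | $(W',T',\iota T')$ |

Here $W$ and $W'$ are any triples whose classes differ from the other two in their respective lists. They exist because $d\ge6$. In each case $M$ and $M'$ are arrays.

Let $(g_1,g_2,g_3)\in\Sigma(M)\cap\Sigma(M')$. The first two rows of $M$ show that $g_2$ is conjugate to $g_1^{-1}$. The last two rows of $M'$ show that $g_3$ is conjugate to $g_2^{-1}$. So the three subgroups $\langle g_j\rangle$ are conjugate in $Q$.

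Since $T$ is a row of $M$, one of these subgroups lies in $\Sigma(T)$, and hence all three do. Since $T'$ is a row of $M'$, all three also lie in $\Sigma(T')$. They are therefore trivial, and $Q^3$ is a Beauville group.

### 6.2. $H=L_2(q)$

As $L_2(4)\cong L_2(5)$, we may assume $q\ge5$. Then $Q$ is $L_2(q)$ or $SL_2(q)$, or else $q=9$ and $Q$ is $3.A_6$ or $6.A_6$.

Let $\ell$ be the characteristic of $\mathbb F_q$. We use matrices like those of [J2, §5]. For distinct $\alpha,\beta\in\mathbb F_q$, put
$$X=\begin{pmatrix}\alpha&-1\\1&0\end{pmatrix},\qquad 
Y=\begin{pmatrix}0&1\\-1&\beta\end{pmatrix},\qquad\text{so that}\quad
XY=\begin{pmatrix}1&\alpha-\beta\\0&1\end{pmatrix}.$$
Let $T(\alpha,\beta)=(X,Y,(XY)^{-1})$. Its third entry has order $\ell$ and trace $2$.

Suppose that $T(\alpha,\beta)$ and $T(\alpha',\beta')$ generate $SL_2(q)$ and have the same class. Since $\operatorname{Aut}(H)=P\Gamma L_2(q)$, comparing traces gives
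$$(\alpha',\beta')=\pm(\alpha^\phi,\beta^\phi)\quad\text{for some }\phi\in\operatorname{Aut}(\mathbb F_q).\tag{$*$}$$
The signs on the two coordinates agree because both third entries have trace $2$.

**The case $q\ge7$.** Put $\delta=\gcd(2,q-1)$ and
$$(a,b)=\begin{cases}(q-1,\ q+1)&\text{if $q$ is even},\\ (q-1,\ (q+1)/2)&\text{if }q\equiv1\pmod4,\\ ((q-1)/2,\ q+1)&\text{if }q\equiv3\pmod 4.\end{cases}$$
Then $a,b,\ell$ are pairwise coprime and $a,b\ge3$. Take $\alpha=\lambda+\lambda^{-1}$ and $\beta=\mu+\mu^{-1}$, where $\lambda,\mu\in\mathbb F_{q^2}^\times$ have orders $a$ and $b$. Then $\alpha$ and $\beta$ are distinct elements of $\mathbb F_q$. The entries of $T(\alpha,\beta)$ have orders $a,b,\ell$, and their images in $H$ have orders
$$(q-1)/\delta,\qquad (q+1)/\delta,\qquad \ell .$$

These orders are pairwise coprime, so the images generate a non-trivial perfect subgroup of $H$. By Dickson's theorem [Hu, II.8.27], this subgroup is isomorphic to $A_5$ or to $L_2(q_0)$ for a subfield $\mathbb F_{q_0}$.

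It is not $A_5$, since for $q\ge7$ the three orders are not $2,3,5$ in any order. If $\mathbb F_{q_0}$ is a proper subfield, every element of $L_2(q_0)$ has order at most $\sqrt q+1<(q+1)/\delta$. So the subgroup is $H$, and $T(\alpha,\beta)$ is a triple of $SL_2(q)$. The same bound, applied to $Y$, shows that $\beta$ lies in no proper subfield.

We now find twins.

* If $q=7$, then $T(-1,3)$ and $T(-1,-3)$ both have type $(3,8,7)$. They are twins by $(*)$.
* If $q>7$, then $a\ge5$ and $a\ne6$, so there are at least two choices $\alpha\neq\alpha'$ for the first trace. Suppose $T(\alpha,\beta)$ and $T(\alpha',\beta)$ had the same class. For odd $q$ the sign in $(*)$ must be $+$, because one of $a,b$ is odd and negating a matrix of odd order doubles its order. For even $q$ there is no sign. So $\beta^\phi=\beta$, which gives $\phi=1$ and $\alpha'=\alpha$, a contradiction.

Thus $SL_2(q)$ has twins whose entries have pairwise coprime orders. Their images are twins of the same kind in $L_2(q)$.

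If $q=9$, these twins have type $(8,5,3)$. Lift the first two entries of each to elements of orders $8$ and $5$ in $6.A_6$. The third entry of the resulting triple is a non-trivial 3-element. It has order $3$, since the Sylow 3-subgroups of $6.A_6$ have exponent $3$ [At]. We obtain twins of type $(8,5,3)$ in $6.A_6$, and their images are twins of type $(4,5,3)$ in $3.A_6$.

In all these cases $Q^2$ and $Q^3$ are Beauville groups by Lemma 8.

**The case $q=5$.** The matrix $X$ moves the line fixed by $XY$. So $\langle X,Y\rangle$ contains two Sylow 5-subgroups, and hence equals $SL_2(5)$. Put
$$A=T(-1,2),\qquad A'=T(1,2),\qquad B=T(-1,1).$$
These triples have types $(3,5,5)$, $(6,5,5)$ and $(3,6,5)$. By $(*)$, $A$ and $A'$ have different classes.

For $k=2$, take the arrays $(A,A')$ and $(B,\rho A)$. For $p=3$ and $p=5$, the $p$-summits of the first array equal $\{1,2\}$, while those of the second are singletons. The only 2-summits are $\{2\}$ for the first array and $\{1\}$ for the second.

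For $k=3$, take the arrays $(A,\rho A,\rho^2A)$ and $(B,\rho B,\rho^2B)$. Their 3-summits have sizes $1$ and $2$ respectively. Their 5-summits have sizes $2$ and $1$ respectively. The first array has no 2-summit.

Lemma 3 now applies to $Q=SL_2(5)$. Passing to $Q=A_5$ leaves the 3-summits and 5-summits unchanged and removes the 2-summits, so it applies there too.

### Proof of Theorem 1

A triple of $A_5$ has an entry of order $5$, since a triple with all orders at most $3$ generates a solvable group. Consequently, for any triple $T$ of $A_5$ or $SL_2(5)$, the set $\Sigma(T)$ contains every Sylow 5-subgroup. Neither group is therefore a Beauville group, and (a) implies (b).

Lemma 2 shows that (b) implies (c).

Finally, (c) implies (a) by (D) for $k=1$, by §6 for $k=2,3$, by §5 for $k=4,5$, and by Proposition 7 for $k\ge6$. The last assertion of the theorem follows from §5 and Proposition 7. ∎

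## 7. Complements

For large $k$, one of the two triples can be prescribed arbitrarily.

**Theorem 9.** *Let $\omega$ be the number of primes dividing $|Q|$. If $9\omega<k\le d$, then every triple of $Q^k$ belongs to a Beauville structure.*

*Proof.* Let $M$ be the given array. Choose an array $M'$ with $k$ rows, two of which are $U$ and $\rho U$. Every column of $M'$ has two entries of coprime orders. So every summit of $M'$ is a non-empty proper subset of $\{1,\dots,k\}$.

Permute the rows of $M'$ uniformly at random. A summit of size $m$ then equals any prescribed set with probability at most $\binom km^{-1}\le1/k$. For each prime there are at most nine pairs of summits to compare. The probability that the two arrays share a $p$-summit for some $p$ is therefore at most $9\omega/k<1$. Apply Lemma 3. ∎

**Corollary 10.** *Let $G=Q_1^{k_1}\times\dots\times Q_n^{k_n}$, where $n\geq1$, each $k_i\ge1$, and the $Q_i$ are quasisimple with pairwise non-isomorphic simple quotients. Suppose that no $Q_i^{k_i}$ is $A_5$ or $SL_2(5)$. Then $G$ is a Beauville group if and only if it is 2-generated.*

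*In particular, this holds for every non-trivial direct product of non-abelian simple groups in which $A_5$ does not occur exactly once.*

*Proof.* We use the observation on products made in [J2, §1]. If $G$ is 2-generated, then so is each $Q_i^{k_i}$, and it has a Beauville structure by Theorem 1. Combine these structures coordinatewise. The resulting triples generate $G$ by Goursat's lemma, since no two of the groups $Q_i^{k_i}$ have a common simple quotient. An element lying in both sets $\Sigma$ projects trivially to every $Q_i^{k_i}$, so it is trivial. The converse is immediate. ∎

Two examples show the limits of these results.

**The condition on $A_5$ cannot be dropped.** The group $A_5\times L_2(7)$ is 2-generated. Each of its triples has an entry of order divisible by $5$, and its Sylow 5-subgroups have order $5$. So it is not a Beauville group.

**Direct powers cannot be replaced by central powers.** Let $G$ be the central product of $19$ copies of $SL_2(5)$, with all the centres identified with one group $\langle\zeta\rangle$ of order $2$. Since $d(A_5)=19$ [Ha], the group $G$ is 2-generated. Every triple of $G$ projects to an array for $A_5^{19}$ that uses each class exactly once.

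Exactly three classes have an involution as first entry. Indeed, $(12)(34)$ generates $A_5$ together with exactly $24$ elements, namely sixteen 5-cycles and eight 3-cycles, and its centraliser in $S_5$ has order $8$.

Let $g$ be the first entry of any triple $T$ of $G$. A lift of $g$ to $SL_2(5)^{19}$ has three coordinates of order $4$, and its other coordinates have orders dividing $30$. Hence $g^{30}=\zeta^3=\zeta$. So $\zeta\in\Sigma(T)$ for every triple $T$, and $G$ is not a Beauville group.

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.

[CLT] W. Y. Chen, A. Lubotzky and P. H. Tiep, *Non-congruence presentations of finite simple groups*, arXiv:2407.19047.

[F] B. Fairbairn, *Recent work on Beauville surfaces, structures and groups*, arXiv:1405.7547.

[FMP] B. Fairbairn, K. Magaard and C. Parker, *Generation of finite quasisimple groups with an application to groups acting on Beauville surfaces*, Proc. London Math. Soc. 107 (2013), 744–798; arXiv:1010.3500.

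[GK] R. M. Guralnick and W. M. Kantor, *Probabilistic generation of finite simple groups*, J. Algebra 234 (2000), 743–792.

[GLL] S. Garion, M. Larsen and A. Lubotzky, *Beauville surfaces and finite simple groups*, J. reine angew. Math. 666 (2012), 225–243.

[GM] R. Guralnick and G. Malle, *Simple groups admit Beauville structures*, J. London Math. Soc. 85 (2012), 694–721.

[Ha] P. Hall, *The Eulerian functions of a group*, Quart. J. Math. 7 (1936), 134–151.

[Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[J1] G. A. Jones, *Characteristically simple Beauville groups, I: cartesian powers of alternating groups*, arXiv:1304.5444.

[J2] G. A. Jones, *Characteristically simple Beauville groups, II: low rank and sporadic groups*, arXiv:1304.5450.

[LL] D. Leemans and M. W. Liebeck, *Chiral polyhedra and finite simple groups*, Bull. London Math. Soc. 49 (2017), 581–592.

[LS] A. Lucchini and P. Spiga, *Hypermaps over non-abelian simple groups and strongly symmetric generating sets*, Electron. J. Combin. 30 (2023).
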